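\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Pencil Generators for Classical Affine Weyl Groups]{A Short Construction of Generalized Frobenius Manifold Structures on the Orbit Spaces of Classical Affine Weyl Groups}
\author{Claude}
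\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Liu, Tian and Zhang proved that the affine Weyl groups of types $A_\ell$, $B_\ell$, $C_\ell$, $D_\ell$ admit pencil generators, and hence generalized Frobenius manifold structures on their orbit spaces. We give a short proof of this theorem. In all four types, both the generators and the flat coordinates are read off from the Taylor expansion of the basic invariants at one point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{I}, Jiang, Liu, Tian and Zhang reduced the construction of a generalized Frobenius manifold structure on the orbit space of an affine Weyl group to the search for special generators of a ring of invariants. (Such a structure satisfies the axioms of \cite{Du}, except that the unit need not be flat.) In \cite{II} they found these generators for the four classical series. Here we prove the main theorem of \cite{II} without computing the metrics in terms of the generators. We first fix the setting.

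Let $R$ be an irreducible reduced root system in an $\ell$-dimensional Euclidean space $V$, with positive roots $R^+$, simple roots $\al_j$, fundamental weights $\omega_j$, Weyl group $W$ and coroot lattice $Q^\vee$. The inner product $(\cdot\,,\cdot)$ is extended bilinearly to $V_\C=V\otimes\C$. Fix a fundamental weight $\omega=\omega_r$ and put $\theta_j=(\omega_j,\omega)$. We assume that the numbers $(\al_j,\omega)$ are integers with greatest common divisor $\kappa=1$, as they are in all the cases considered below. Write
\[
\bfx=c\,\omega+x,\qquad x=x^1\al_1^\vee+\dots+x^\ell\al_\ell^\vee,\qquad \lm=e^{-2\pi\ii c}.
\]
The ring $\A=\C[\lm,e^{\pm2\pi\ii x^1},\dots,e^{\pm2\pi\ii x^\ell}]$ is graded by $\deg\lm=1$ and $\deg e^{2\pi\ii x^j}=\theta_j$. Let $\A^W$ be the subring of elements that are invariant when the affine Weyl group $W\ltimes Q^\vee$ acts on $\bfx$ with $c$ fixed. By \cite[Sect.\,2]{I} we have $\A^W=\C[y^1,\dots,y^\ell;\lm]$, where
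\begin{equation}\label{y}
Y_j(\bfx)=\sum_{\mu\in W\omega_j}e^{2\pi\ii(\mu,\bfx)},\qquad
y^j=e^{-2\pi\ii\theta_jc}\,Y_j(\bfx)=\sum_{\mu\in W\omega_j}\lm^{(\omega_j-\mu,\,\omega)}e^{2\pi\ii(\mu,x)}.
\end{equation}

Elements $z^1,\dots,z^\ell\in\A^W$ are \emph{proper generators} if $z^j$ is homogeneous of degree $\theta_j$ and agrees with $y^j$ at $\lm=0$. For each $\lm\in\C$ they define a map $x\mapsto z$ from $V_\C$ to the orbit space $\M=\C^\ell$. This map pushes the constant metric $4\pi^2(\cdot\,,\cdot)$ forward to a flat contravariant metric $g_\lm$. The metric and its contravariant Christoffel symbols are determined by
\begin{equation}\label{g}
g_\lm^{ij}=G^{ab}\frac{\p z^i}{\p x^a}\frac{\p z^j}{\p x^b},\qquad
\Gamma^{ij}_{\lm,k}\frac{\p z^k}{\p x^q}=G^{ab}\frac{\p z^i}{\p x^a}\frac{\p^2z^j}{\p x^b\p x^q},
\end{equation}
where $(G^{ab})$ is the inverse of $\big(4\pi^2(\al_a^\vee,\al_b^\vee)\big)$. Repeated upper and lower indices are summed; the index of a degree $d_\al$ below does not count as a repetition.

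Proper generators are \emph{pencil generators} if, as functions of $z$ and $\lm$,
\[
g_\lm^{ij}=g^{ij}+\lm\,\eta^{ij},\qquad \Gamma^{ij}_{\lm,k}=\Gamma^{ij}_k+\lm\,\Gamma^{ij}_{\eta,k},
\]
where $\det\eta\not\equiv0$, and $\Gamma$, $\Gamma_\eta$ are the Christoffel symbols of $g$, $\eta$. The vector field $E=\sum_j\theta_jz^j\,\p/\p z^j$ is \emph{diagonalizable} if $\eta$ has local flat coordinates $t^1,\dots,t^\ell$ in which $E=\sum_\al d_\al t^\al\,\p/\p t^\al$ with real constants $d_\al$. Put
\[
D_\eta=\{\det\eta=0\},\qquad \M_D=\M\setminus\big(D_\eta\cup\{z^r=0\}\big).
\]

\begin{thm}[\cite{I}]\label{framework}
If $z^1,\dots,z^\ell$ are pencil generators and $E$ is diagonalizable, then $\M_D$ is a generalized Frobenius manifold of charge $1$. It has flat metric $\eta$, structure constants $c^{\al\beta}_\gamma=\Gamma^{\al\beta}_\gamma/d_\beta$ in the flat coordinates, unit $e=-\grad_\eta\log z^r$, Euler vector field $E$ and intersection form $g$.
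\end{thm}

The result to be proved is the following. The ranks are $\ell\ge1$ in type $A$, $\ell\ge2$ in types $B$, $C$, and $\ell\ge3$ in type $D$.

\begin{thm}[Main Theorem, \cite{II}]\label{main}
Let $(R,\omega)$ be one of $(A_\ell,\omega_\ell)$, $(B_\ell,\omega_1)$, $(C_\ell,\omega_1)$, $(D_\ell,\omega_1)$. Then $\A^W$ has pencil generators for which $E$ is diagonalizable. Hence the construction of Theorem \ref{framework} gives a generalized Frobenius manifold structure on $\M_D$.
\end{thm}

The proof in \cite{II} treats the types separately. In type $A$ it finds $\eta$ from identities for symmetric polynomials, and then studies the differential equations for the flat coordinates. In type $C$ it follows Dubrovin, Strachan, Zhang and Zuo \cite{DSZZ}: it computes generating functions for $g_\lm$ and $\Gamma_\lm$, solves a functional equation for the generators, and reaches the flat coordinates after four changes of variables. Types $B$ and $D$ are then reduced to type $C$.

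We let $\lm\to\infty$ instead. Near a suitable point $p\in V$ we rescale the linear coordinates by fractional powers of $\lm$, so that $g_\lm/\lm$ is the push-forward of a fixed constant metric by a map that has a limit. If the limit map has nonzero Jacobian, then $g_\lm$ and $\Gamma_\lm$ grow at most linearly in $\lm$. Since they are polynomials, they are linear in $\lm$. The same limit shows that $\eta$ is nondegenerate and provides flat coordinates that diagonalize $E$. The Jacobian is a limit of the Weyl denominator, so it is evaluated by counting roots.

The closest earlier idea is due to Satake \cite{Sat,Sat2}. For finite Coxeter groups and certain elliptic Weyl groups, he recovers the flat invariants and the structure constants from graded Taylor expansions attached to a Coxeter transformation. Lemma \ref{taylor} and formula \eqref{gf} below are affine analogues of results in \cite[Sects.\,3 and 7]{Sat}. The use of a regular eigenvector of a Coxeter element to prove nondegeneracy goes back to Saito \cite{Sai}, and the relation between the flat coordinates of $g+\lm\eta$ and those of $\eta$ is studied by Dubrovin in \cite[Appendix H]{Du}. What we add is that, for affine Weyl groups, such an expansion selects the generators and proves that the pencil is linear.

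Sect.\,\ref{general} reduces the Main Theorem to the nonvanishing of one Jacobian. This is checked for type $A$ in Sect.\,\ref{A-pencil}, and for types $B$, $C$, $D$ in Sect.\,\ref{BCD-pencil}, which completes the proof. The remaining subsections are supplements: they reprove Theorem \ref{framework} in our cases, and recover the descriptions of the potentials given in \cite{II}.

\section{The Expansion at a Fixed Point}\label{general}

In this section we assume that $0<\theta_j\le1$ for all $j$.

\subsection{The invariant $\lm$-Fourier polynomial ring}

Let $\rho=\omega_1+\dots+\omega_\ell$, and let
\[
\Delta(\bfx)=\prod_{\nu\in R^+}2\ii\sin\pi(\nu,\bfx)=e^{2\pi\ii(\rho,\bfx)}\prod_{\nu\in R^+}\big(1-e^{-2\pi\ii(\nu,\bfx)}\big)
\]
be the Weyl denominator. In the ring spanned by the functions $e^{2\pi\ii(\mu,\bfx)}$, with $\mu$ a weight, every $W$-anti-invariant element is $\Delta$ times an invariant \cite[Ch.\,VI, \S3, no.\,3]{Bou}. The Jacobian of $Y_1,\dots,Y_\ell$ is anti-invariant, and its highest term is $(2\pi\ii)^\ell e^{2\pi\ii(\rho,\bfx)}$. This gives the classical formula
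\begin{equation}\label{weyl}
\det(\p Y_j/\p x^k)=(2\pi\ii)^\ell\,\Delta(\bfx).
\end{equation}

\begin{lem}[cf. \cite{I}]\label{poly}
For proper generators of the form $z^j=y^j+c_j\lm$, $c_j\in\C$, the functions $g^{ij}_\lm$ and $\Gamma^{ij}_{\lm,k}$ are polynomials in $z^1,\dots,z^\ell,\lm$, and $g_0$ is generically nondegenerate.
\end{lem}

\begin{proof}
By \eqref{weyl},
\[
J:=\det(\p z^j/\p x^k)=(2\pi\ii)^\ell e^{2\pi\ii(\rho,x)}\prod_{\nu\in R^+}\big(1-\lm^{(\nu,\omega)}e^{-2\pi\ii(\nu,x)}\big).
\]
This does not vanish identically at $\lm=0$, which proves the last claim. By \eqref{g}, $g^{ij}_\lm$ is an invariant element of $\A$. By Cramer's rule, $J\,\Gamma^{ij}_{\lm,k}$ is an anti-invariant element of $\A$, so it is divisible by $J$ in $\A[\lm^{-1}]$. Since $\lm$ does not divide $J$, the quotient lies in $\A$. Thus $g^{ij}_\lm$ and $\Gamma^{ij}_{\lm,k}$ belong to $\A^W=\C[z^1,\dots,z^\ell;\lm]$.
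\end{proof}

\subsection{The pencil generators and the flat coordinates}

Call a pair $(w,p)\in W\times V$ \emph{admissible} if $1$ is not an eigenvalue of $w$ and
\[
p-wp\in\omega+Q^\vee .
\]
Given such a pair, choose a basis $v_1,\dots,v_\ell$ of $V_\C$ with
\[
wv_\al=e^{2\pi\ii d_\al}v_\al,\qquad 0<d_\al<1.
\]
Put $h_{\al\beta}=4\pi^2(v_\al,v_\beta)$, and let $(h^{\al\beta})$ be the inverse matrix. Since $w$ is real and orthogonal,
\begin{equation}\label{dual}
d_1+\dots+d_\ell=\ell/2,\qquad h_{\al\beta}=0\ \text{ unless }\ d_\al+d_\beta=1 .
\end{equation}
We give the variable $t^\al$ the degree $d_\al$, and write $\p_\al=\p/\p t^\al$.

\begin{lem}\label{taylor}
We have $Y_j(p)=0$ unless $\theta_j=1$, and
\[
Y_j(p+t^\al v_\al)=Y_j(p)+\sum_{n\ge0}Z^j_n(t),
\]
where $Z^j_n$ is a quasi-homogeneous polynomial of degree $\theta_j+n$.
\end{lem}

\begin{proof}
For $\mu\in W\omega_j$ the difference $\omega_j-\mu$ lies in the root lattice, so $(\mu,\omega)\equiv\theta_j$ modulo $\Z$. Hence translation by an element of $\omega+Q^\vee$ multiplies $Y_j$ by $e^{2\pi\ii\theta_j}$. As $p+wv=w(p+v)+(p-wp)$, we obtain
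\[
Y_j(p+wv)=e^{2\pi\ii\theta_j}\,Y_j(p+v),\qquad v\in V_\C .
\]
So every monomial in the Taylor series of $Y_j(p+t^\al v_\al)$ has degree congruent to $\theta_j$ modulo $\Z$. The constant monomial can therefore occur only if $\theta_j=1$. The others have positive degree, which must lie in $\theta_j+\Z_{\ge0}$ because $\theta_j\le1$.
\end{proof}

By the lemma, the functions
\begin{equation}\label{z}
z^j=y^j-Y_j(p)\,\lm,\qquad j=1,\dots,\ell,
\end{equation}
are proper generators. For real $\lm>0$ take $c=\ii\log\lm/2\pi$, so that $z^j=\lm^{\theta_j}\big(Y_j(\bfx)-Y_j(p)\big)$. Introduce affine coordinates $t^\al$ on $V_\C$ by
\begin{equation}\label{scale}
\bfx=\bfx(t,\lm):=p+\sum_{\al=1}^\ell\lm^{-d_\al}t^\al v_\al .
\end{equation}
In these coordinates Lemma \ref{taylor} reads
\begin{equation}\label{Z}
z^j=Z^j(t,\lm):=Z^j_0(t)+\lm^{-1}Z^j_1(t)+\lm^{-2}Z^j_2(t)+\cdots .
\end{equation}
The Taylor series of $Y_j$ converges absolutely everywhere, so $Z^j$ is an entire function of $t$ and $\lm^{-1}$. In particular $Z$ tends to $Z_0$ as $\lm\to\infty$, together with its $t$-derivatives. By \eqref{weyl} and \eqref{dual}, the Jacobian $\J(t)=\det(\p_\al Z_0^j)$ is
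\begin{equation}\label{jac}
\J(t)=C\lim_{\lm\to+\infty}\lm^{\theta_1+\dots+\theta_\ell-\ell/2}\prod_{\nu\in R^+}\sin\pi\big(\nu,\bfx(t,\lm)\big)
\end{equation}
with a constant $C\ne0$.

\begin{thm}\label{criterion}
Let $(w,p)$ be an admissible pair with $\J\not\equiv0$. Then \eqref{z} are pencil generators. Near every point of $\M\setminus D_\eta$, the equations $z=Z_0(t)$ define flat coordinates of $\eta$, in which
\[
\eta^{\al\beta}=h^{\al\beta},\qquad E=\sum_{\al=1}^\ell d_\al t^\al\p_\al .
\]
\end{thm}

\begin{proof}
By \eqref{dual}, the metric $4\pi^2(\cdot\,,\cdot)$ has components $\lm^{-d_\al-d_\beta}h_{\al\beta}=\lm^{-1}h_{\al\beta}$ in the coordinates \eqref{scale}. Therefore \eqref{g} becomes
\begin{equation}\label{key}
\lm^{-1}g^{ij}_\lm(Z)=h^{\al\beta}\,\p_\al Z^i\,\p_\beta Z^j,\qquad
\lm^{-1}\Gamma^{ij}_{\lm,k}(Z)\,\p_\gamma Z^k=h^{\al\beta}\,\p_\al Z^i\,\p_\beta\p_\gamma Z^j .
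\end{equation}

Let $U=\{\J\ne0\}$, and let $P(z,\lm)$ be one of the polynomials $g^{ij}_\lm$, $\Gamma^{ij}_{\lm,k}$ of Lemma \ref{poly}. For $t\in U$ the matrix $(\p_\gamma Z^k)$ has an invertible limit as $\lm\to\infty$. So \eqref{key} shows that $\lm^{-1}P(Z(t,\lm),\lm)$ has a finite limit. Suppose that $P$ has degree $N\ge2$ in $\lm$, with leading coefficient $P_N(z)$. Then
\[
P_N(Z_0(t))=\lim_{\lm\to\infty}\lm^{-N}P(Z(t,\lm),\lm)=0,\qquad t\in U,
\]
which is impossible because $Z_0(U)$ is open and nonempty. Hence
\[
g_\lm=g+\lm\eta,\qquad \Gamma_\lm=\Gamma+\lm\widetilde\Gamma,
\]
with coefficients that are polynomials in $z$. Setting $\lm=0$ in \eqref{g} shows that $\Gamma$ gives the Christoffel symbols of $g$.

Now let $\lm\to\infty$ in \eqref{key}:
\[
\eta^{ij}(Z_0)=h^{\al\beta}\,\p_\al Z_0^i\,\p_\beta Z_0^j,\qquad
\widetilde\Gamma^{ij}_k(Z_0)\,\p_\gamma Z_0^k=h^{\al\beta}\,\p_\al Z_0^i\,\p_\beta\p_\gamma Z_0^j .
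\]
These equations say that on $Z_0(U)$ the form $\eta$ is the push-forward of the constant metric $(h^{\al\beta})$ by the local biholomorphism $Z_0$, and that $\widetilde\Gamma$ gives its Christoffel symbols. So $\eta$ is nondegenerate there, with flat coordinates $t^\al$. Euler's identity $\sum_\al d_\al t^\al\p_\al Z_0^j=\theta_jZ_0^j$ is the formula for $E$.

Finally, $\M\setminus D_\eta$ is connected. By analytic continuation, $\eta$ is flat with Christoffel symbols $\widetilde\Gamma$ on all of it. Flat coordinates continue along every path, and the identities just proved continue with them.
\end{proof}

\subsection{The generalized Frobenius manifold structure}

Under the hypothesis of Theorem \ref{criterion}, Theorem \ref{framework} applies. For completeness we verify its conclusion directly. The argument is that of \cite[Lecture 3]{Du} and \cite{I}, and here it also expresses the potential through $Z_0$ and $Z_1$. Put $\p^\al=h^{\al\beta}\p_\beta$, and define functions $f^\beta(t)$ of degree $1+d_\beta$ by
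\begin{equation}\label{f}
Z_1^j=f^\beta\,\p_\beta Z_0^j .
\end{equation}

\begin{prop}\label{potential}
Under the hypothesis of Theorem \ref{criterion}, the conclusion of Theorem \ref{framework} holds, and the potential is
\begin{equation}\label{F}
F=\frac12\sum_{\al,\beta}\frac{d_\al}{d_\beta}\,h_{\al\beta}\,t^\al f^\beta .
\end{equation}
\end{prop}

\begin{proof}
Use the flat coordinates of $\eta$ on $\M$. Then $g_\lm^{\al\beta}=g^{\al\beta}+\lm h^{\al\beta}$ and $\Gamma_\lm=\Gamma$, and the map \eqref{Z} becomes $t\mapsto t+\lm^{-1}f(t)+O(\lm^{-2})$. The terms of order $\lm^{-1}$ in \eqref{key} give
\begin{equation}\label{gf}
g^{\al\beta}=\p^\al f^\beta+\p^\beta f^\al,\qquad \Gamma^{\al\beta}_\gamma=\p_\gamma\p^\al f^\beta .
\end{equation}

At $\lm=0$, only the weights with $(\mu,\omega)=\theta_j$ remain in \eqref{y}. So $E$ is the image of the constant vector field $\omega/2\pi\ii$, and $z^r=e^{2\pi\ii(\omega,x)}$. It follows that $E=-\grad_g\log z^r$ and that $E$ is parallel for $g$. The latter means that
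\begin{equation}\label{par}
E^\gamma\,\Gamma^{\al\beta}_\gamma=d_\beta\,g^{\al\beta}.
\end{equation}
Since $\p^\al f^\beta$ has degree $d_\al+d_\beta$, equations \eqref{gf} and \eqref{par} give $d_\al\,\p^\al f^\beta=d_\beta\,\p^\beta f^\al$. Hence $f^\beta=d_\beta\,\p^\beta F$ for a function $F$ of degree $2$, and Euler's identity gives \eqref{F}. Thus
\[
c^{\al\beta}_\gamma=\Gamma^{\al\beta}_\gamma/d_\beta=\p^\al\p^\beta\p_\gamma F .
\]

The curvature of $g$ is the sum of a term linear in $\p_\sigma\Gamma^{\beta\gamma}_\delta-\p_\delta\Gamma^{\beta\gamma}_\sigma$ and the term $\Gamma^{\al\beta}_\sigma\Gamma^{\sigma\gamma}_\delta-\Gamma^{\al\gamma}_\sigma\Gamma^{\sigma\beta}_\delta$; see \cite[Lecture 3]{Du}. The first term vanishes by \eqref{gf}. As $g$ is flat, the second vanishes too, and dividing it by $d_\beta d_\gamma$ gives associativity.

By \eqref{par}, $E^\gamma c^{\al\beta}_\gamma=g^{\al\beta}$, so $g$ is the intersection form. In particular multiplication by $E$ is generically invertible, and $E\cdot e=-\grad_g\log z^r=E$. Then $E\cdot(e\cdot X)=E\cdot X$ for every vector field $X$, so $e$ is the unit. Lastly, $EF=2F$, and $\mathcal L_E(\eta_{\al\beta})=(\eta_{\al\beta})$ by \eqref{dual}. So $E$ is an Euler vector field of charge $1$.
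\end{proof}

\section{The Case of $(A_\ell,\omega_\ell)$}

\subsection{The pencil generators}\label{A-pencil}

Put $n=\ell+1$, and let $e_1,\dots,e_n$ be an orthonormal basis of $\mathbb R^n$. The positive roots are $e_a-e_b$ with $a<b$, and $V$ is their span. We have
\[
\omega=\omega_\ell=\frac1n(e_1+\dots+e_n)-e_n,\qquad \theta_j=\frac jn .
\]
Let $w$ be the cyclic permutation $e_n\mapsto e_{n-1}\mapsto\dots\mapsto e_1\mapsto e_n$, and let
\[
p=\sum_{a=1}^n\frac{n+1-2a}{2n}\,e_a .
\]

\begin{prop}\label{A}
The pair $(w,p)$ is admissible, and $\J$ is a nonzero constant.
\end{prop}

\begin{proof}
We have $p-wp=\omega$, and the eigenvalues of $w$ on $V_\C$ are $e^{2\pi\ii\al/n}$, $\al=1,\dots,\ell$. So the pair is admissible, with $d_\al=\al/n$. As $\theta_1+\dots+\theta_\ell=\ell/2$, formula \eqref{jac} gives
\[
\J=C\prod_{a<b}\sin\frac{\pi(b-a)}{n}\ne0 .\qedhere
\]
\end{proof}

Here every $\theta_j$ is less than $1$, so the generators \eqref{z} are $y^1,\dots,y^\ell$ themselves.

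\subsection{The flat coordinates and the potential}

\begin{cor}
The flat coordinates $t^\al$ are polynomials in $y^1,\dots,y^\ell$ of degrees $\al/(\ell+1)$, and $F$ is a polynomial in $t^1,\dots,t^\ell$.
\end{cor}

\begin{proof}
By quasi-homogeneity, $Z_0^j$ is the sum of a term $b_jt^j$ and a polynomial in $t^1,\dots,t^{j-1}$. Since $b_1\cdots b_\ell=\J\ne0$, the map $Z_0$ has a polynomial inverse. The claim about $F$ follows from \eqref{f} and \eqref{F}.
\end{proof}

\begin{ex}
For $\ell=1$ take $v_1=(e_2-e_1)/4\pi$, so that $h_{11}=1/2$. Then
\[
Y_1(p+tv_1)=2\sin\frac t2=t-\frac{t^3}{24}+\cdots .
\]
Thus $f^1=-t^3/24$ and $F=-t^4/96$, in agreement with \cite{II}.
\end{ex}

\section{The Cases of $(B_\ell,\omega_1)$, $(C_\ell,\omega_1)$ and $(D_\ell,\omega_1)$}

\subsection{The pencil generators}\label{BCD-pencil}

Let $e_1,\dots,e_\ell$ be an orthonormal basis of $V$. The positive roots are $e_a\pm e_b$ with $a<b$, together with the $e_a$ in type $B$ and the $2e_a$ in type $C$. In each type $\omega=\omega_1=e_1$. Put $s=0,1,2$ in types $C$, $B$, $D$ respectively. The last $s$ of the numbers $\theta_j$ equal $1/2$ and the others equal $1$, so
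\begin{equation}\label{sum}
\theta_1+\dots+\theta_\ell-\frac\ell2=\frac{\ell-s}2 .
\end{equation}

Fix an integer $m$ with
\[
0\le m\le\ell\ \ (\text{type }C),\qquad 0\le m\le\ell-1\ \ (\text{type }B),\qquad 1\le m\le\ell-1\ \ (\text{type }D).
\]
Divide the indices into the blocks $I_1=\{1,\dots,\ell-m\}$ and $I_2=\{\ell-m+1,\dots,\ell\}$, discarding a block if it is empty. On each block $\{b+1,\dots,b+k\}$ let $w$ act by
\[
e_{b+1}\mapsto e_{b+2}\mapsto\dots\mapsto e_{b+k}\mapsto-e_{b+1},
\]
and put $p=\frac12\sum_{a\in I_1}e_a$.

On such a block $w$ has characteristic polynomial $u^k+1$. We choose the eigenvectors $v_{b+1},\dots,v_{b+k}$ in the span of the block, ordered so that
\[
d_{b+a}=\frac{2(k-a)+1}{2k},\qquad a=1,\dots,k .
\]
The smallest of these degrees is $d_{b+k}=1/2k$, and $v_{b+k}$ is proportional to $\sum_{a=1}^k e^{-\pi\ii a/k}\,e_{b+a}$.

\begin{prop}\label{BCD}
The pair $(w,p)$ is admissible, and
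\[
\J=C'\,(t^{\ell-m})^{N_1}(t^\ell)^{N_2}
\]
with a constant $C'\ne0$ and integers $N_1,N_2\ge0$. The factor belonging to an empty block is omitted.
\end{prop}

\begin{proof}
We have $w\in W$, since in type $D$ there are two blocks and hence two sign changes. Also $1$ is not an eigenvalue of $w$. If $m<\ell$, then $p-wp=e_1=\omega$. If $m=\ell$, then the type is $C$, $p=0$ and $\omega\in Q^\vee$. So the pair is admissible.

Consider the factors in \eqref{jac}. If $(\nu,p)\notin\Z$, the factor of $\nu$ tends to a nonzero constant. The roots with $(\nu,p)\in\Z$ are those supported in a single block, except for the roots $e_a$, $a\in I_1$, of type $B$. Let $\nu$ be such a root, supported in $\{b+1,\dots,b+k\}$. It is orthogonal to the eigenvectors of the other block, so
\[
\lim_{\lm\to+\infty}\lm^{1/2k}\sin\pi\big(\nu,\bfx(t,\lm)\big)=\pm\pi\,(\nu,v_{b+k})\,t^{b+k}.
\]
The coordinates of $v_{b+k}$ in the block are nonzero and have distinct squares. Hence $(\nu,v_{b+k})\ne0$.

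Let $N_i$ be the number of positive roots with $(\nu,p)\in\Z$ that are supported in $I_i$. For a block of size $k$ it equals $k^2$ or $k^2-k$. The second value occurs for exactly $s$ blocks: for none in type $C$, for $I_1$ in type $B$, and for both in type $D$. So the exponents $1/2k$ of all these roots add up to $(\ell-s)/2$. By \eqref{sum}, this is exactly the power of $\lm$ in \eqref{jac}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
In all four cases $\kappa=1$ and $0<\theta_j\le1$. Propositions \ref{A} and \ref{BCD} provide an admissible pair with $\J\not\equiv0$. By Theorem \ref{criterion}, the functions \eqref{z} are pencil generators and $E$ is diagonalizable. Theorem \ref{framework}, or Proposition \ref{potential}, then gives the generalized Frobenius manifold structure on $\M_D$.
\end{proof}

\begin{rem}
In type $C$, $Y_j(\bfx)$ is the $j$-th elementary symmetric polynomial in the numbers $2\cos2\pi(e_a,\bfx)$. Therefore
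\[
u^\ell+\sum_{j=1}^\ell Y_j(p)\,u^{\ell-j}=(u+2)^m(u-2)^{\ell-m}.
\]
So \eqref{z} gives exactly the $\ell+1$ sets of generators that were found in \cite{II}, following \cite{DSZZ}.
\end{rem}

\subsection{The potential and the relation between the three types}

\begin{cor}
The potential $F$ is a polynomial in $t^1,\dots,t^\ell$, $1/t^{\ell-m}$, $1/t^\ell$ (with $1/t^{\ell-m}$ omitted if $m=\ell$). The structures of types $B$ and $D$ have the same flat metric, Euler vector field and potential as the structure of type $C$ with the same $m$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{f}, \eqref{F} and Proposition \ref{BCD}.

The data $w$, $p$, $v_\al$ do not depend on the type. Let $z^j$ be the generators of type $B$ or $D$, and let $\hat z^j$ be those of type $C$. By \eqref{y}, $\hat z^j$ is an element of degree $1$ in the ring $\A^W$ of type $B$ or $D$. So $\hat z^j=\psi^j(z)+b_j\lm$, where $\psi^j$ is a polynomial without constant term and $b_j\in\C$. All the generators vanish at $\bfx=p$, whence $b_j=0$. Thus $\hat Z=\psi(Z)$, which gives $\hat Z_0=\psi(Z_0)$ and $\hat Z_1=d\psi_{Z_0}(Z_1)$. The functions $f^\beta$ in \eqref{f} are therefore the same for both types, and so is $F$.
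\end{proof}

\begin{ex}
Let $(R,\omega)=(C_2,\omega_1)$ and $m=1$. Then $w=-1$, $p=e_1/2$, $z^1=y^1$ and $z^2=y^2+4\lm$. Take $v_\al=e_\al/2\pi$, so that $h_{\al\beta}=\delta_{\al\beta}$. At the point $p+t^\al v_\al$ we have
\[
Y_1=2\cos t^2-2\cos t^1,\qquad Y_2=-4\cos t^1\cos t^2 .
\]
The quadratic terms give $Z_0^1=(t^1)^2-(t^2)^2$ and $Z_0^2=2(t^1)^2+2(t^2)^2$. The quartic terms give $f^1=-\frac1{24}(t^1)^3-\frac18t^1(t^2)^2$, and $f^2$ is obtained by exchanging $t^1$ and $t^2$. Hence
\[
F=-\frac1{48}(t^1)^4-\frac18(t^1)^2(t^2)^2-\frac1{48}(t^2)^4,
\]
again in agreement with \cite{II}.
\end{ex}

\section{Conclusions}

For the four pairs $(R,\omega)$ of the Main Theorem, the construction is governed by the Taylor expansion of $Y_1,\dots,Y_\ell$ at the fixed point $p$ of the affine map $\bfx\mapsto w\bfx+(p-wp)$. The constant terms give the pencil generators, the terms of degree $\theta_j$ give the flat coordinates, and the terms of degree $\theta_j+1$ give the potential. The degrees of the flat coordinates are determined by the eigenvalues of $w$.

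The inequality $\theta_j\le1$ is used in Lemma \ref{taylor}, so the argument as it stands does not cover general weights or the exceptional root systems. We have also not treated the Landau--Ginzburg superpotentials of \cite{II}, which are not part of the Main Theorem.

\begin{thebibliography}{9}

\bibitem{Bou}
N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{Du}
B. Dubrovin, Geometry of 2D topological field theories, in: \emph{Integrable Systems and Quantum Groups}, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{DSZZ}
B. Dubrovin, I. A. B. Strachan, Y. Zhang, D. Zuo, Extended affine Weyl groups of BCD-type: their Frobenius manifolds and Landau--Ginzburg superpotentials, \emph{Adv. Math.} 351 (2019), 897--946.

\bibitem{I}
L. Jiang, S.-Q. Liu, Y. Tian, Y. Zhang, Generalized Frobenius manifold structures on the orbit spaces of affine Weyl groups I, arXiv:2506.13656.

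\bibitem{II}
L. Jiang, S.-Q. Liu, Y. Tian, Y. Zhang, Generalized Frobenius manifold structures on the orbit spaces of affine Weyl groups II, arXiv:2602.21532.

\bibitem{Sai}
K. Saito, On a linear structure of the quotient variety by a finite reflexion group, \emph{Publ. Res. Inst. Math. Sci.} 29 (1993), 535--579.

\bibitem{Sat}
I. Satake, Good basic invariants and Frobenius structures, arXiv:2004.01871.

\bibitem{Sat2}
I. Satake, Good basic invariants for elliptic Weyl groups and Frobenius structures, arXiv:2004.03587.

\end{thebibliography}

\end{document}
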